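\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Co}{\mathcal C}
\newcommand{\dH}{\,d\mathcal H^n}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Tangent flows in the zero-Maslov class case]{Tangent flows of zero-Maslov class Lagrangian mean curvature flow: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Neves on singularities of zero-Maslov class Lagrangian mean curvature flow in $\C^n$. Theorem A says that every tangent flow is a finite union of Special Lagrangian cones, whose angles do not depend on the rescalings. Theorem B says that, for almost-calibrated and rational initial data, a connected component of the rescaled flow converges to a single Special Lagrangian cone.

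Both are deduced from one consequence of Huisken's monotonicity formula: the Gaussian distribution of a finite energy solution of the heat equation converges, at the singular time, to a finite sum of atoms. The proofs use no varifold theory and no Poincar\'e type lemma, and they give Theorem B at every negative time.
\end{abstract}

\maketitle

\section{Introduction}

Mean curvature flow in $\C^n$ preserves the class of Lagrangian submanifolds \cite{smo0}, and its singularities are strongly constrained when the Lagrangian angle is a bounded function. For almost-calibrated Lagrangians, M.-T. Wang \cite{wang} excluded type I singularities, and Chen and Li \cite{CL} proved that tangent flows are stationary Lagrangian cones. The basic structure theorems are due to Neves \cite{neves}. His Theorem A decomposes a tangent flow into finitely many Special Lagrangian cones. His Theorem B shows that, if the initial condition is almost-calibrated and rational, only one angle survives on each connected component of the rescaled flow.

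The proofs in \cite{neves} rest on two results about sequences of submanifolds. The first, \cite[Proposition 5.1]{neves}, extracts the angles one at a time at regular points of a limit varifold, and so depends on Allard's compactness and regularity theorems. The second, \cite[Proposition A.1]{neves}, is a substitute for the Poincar\'e inequality. The survey \cite{survey} refines the second result and keeps this scheme, as does the treatment of blow-downs in \cite{LLS}.

The closest recent work is by Chang, Qiu, and Zhang. For closed, rational, zero-Maslov class flows, they prove that the angle concentrates on each component at every negative time \cite[Theorem 4.17]{CQZ2}. (A closed Lagrangian in $\C^n$ is never almost-calibrated, so their setting complements that of Theorem B.) They lift the flow to a Legendrian flow and apply a height-localised monotonicity formula, a clearing-out lemma, and a structure theorem for weak tangent flows, all from \cite{CQZ1}. They also give a version of Neves' compactness result in which a density bound for nearly calibrated currents replaces Allard's theorem \cite[Appendix A]{CQZ1}.

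In these arguments one first passes to a weak limit of submanifolds, and then shows that the limit carries finitely many angles. We reverse the order. Along the smooth flow, the distribution of the angle with respect to Huisken's Gaussian measure converges to a measure $\nu$ on the real line. Integrating the mean value inequality gives
$$\int g^2\,d\nu\leq\Big(\int g\,d\nu\Big)^2\qquad\text{for }0\le g\leq 1,$$
and this forces $\nu$ to be a finite sum of atoms (Proposition \ref{atoms}). So the angles are found before any rescalings are chosen, and the Federer--Fleming compactness theorem then supplies the cones. Theorem B follows by applying the same proposition to a second function and using the mean value inequality once more.

To our knowledge the proof of Proposition \ref{atoms} is new, although deducing atoms from a reverse H\"older inequality is familiar from the work of Lions \cite{lions}. Several other ingredients are borrowed, and we include their proofs. The bound \eqref{energy}, the use of the coarea formula and the passage between times in Theorem A, the functions in Section \ref{evolution}, and Lemma \ref{lower} come from \cite{neves}. Lemmas \ref{measure} and \ref{pointwise} are Euclidean counterparts of the height estimates in \cite{CQZ1,CQZ2}, where a limiting distribution of angles also appears. The comparison of two Gaussians in Lemma \ref{pointwise} is a standard way to get pointwise bounds; see for example \cite[Section 3]{LSS}.

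Section \ref{prelim} fixes notation and lists the results we quote, and Section \ref{state} states the theorems. Theorem A is proved in Section \ref{secA}. Section \ref{evolution} contains the evolution equations needed for Theorem B, which is proved in Section \ref{secB}. Two standard area estimates are left to the appendix.

\section{Preliminaries}\label{prelim}

On $\C^n$ we have the complex structure $J$ and the forms
$$\omega(v,v')=\langle Jv,v'\rangle,\qquad \lambda_x(v)=\langle Jx,v\rangle,\qquad \Omega=dz_1\wedge\dots\wedge dz_n,$$
with $d\lambda=2\omega$. We write $B_R(p)$ for an open ball, and $B_R=B_R(0)$. An oriented Lagrangian $L$ has a \emph{Lagrangian angle} $\theta$, which satisfies
$$\Omega|_L=e^{i\theta}\mathrm{vol}_L,\qquad H=J\nabla\theta .$$
It is \emph{zero-Maslov class} if $\theta$ is a real valued function. It is \emph{almost-calibrated} if $\inf\cos\theta>0$, and then we take $|\theta|<\pi/2$. It is \emph{rational} if the periods of $\lambda|_L$ lie in $\ell\Z$ for some $\ell>0$; this includes the exact case. Immersions are allowed, in which case functions, integrals, and connected components refer to the domain.

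\subsection*{Currents}
Let $B$ be $\C^n$ or a ball $B_R$. For an integer multiplicity $n$-current $\Co$ in $B$, we denote by $\|\Co\|$ its mass measure and by $\vec\Co$ its orientation. The form $\re(e^{-i\bar\theta}\Omega)$ has comass one \cite{HL}. We call $\Co$ an \emph{integral Special Lagrangian with angle $\bar\theta$} if $\partial\Co=0$ in $B$ and this form equals $1$ on $\vec\Co$ almost everywhere. In that case $\Omega(\vec\Co)=e^{i\bar\theta}$. If $\partial \Co=0$ and
\begin{equation}\label{cone}
x\wedge\vec\Co=0\qquad\|\Co\|\text{-almost everywhere},
\end{equation}
then $\Co$ is the restriction to $B$ of a cone. Indeed, the derivative of $\Co(\psi)$ under dilations of a test form $\psi$ is $\Co(d(x\lrcorner\psi)+x\lrcorner d\psi)=0$.

We quote two theorems of Federer and Fleming. By the compactness theorem \cite[Theorem 27.3]{simon}, a sequence of integer multiplicity currents with locally bounded masses and boundary masses has a subsequence converging weakly to an integer multiplicity current. By the isoperimetric theorem \cite[Theorem 30.1]{simon}, if $n\geq2$, a compactly supported integer multiplicity $(n-1)$-cycle of mass $m$ in $\C^n$ bounds a compactly supported integer multiplicity current of mass at most $C(n)m^{n/(n-1)}$. The latter serves only to show that the cone in Theorem B is nonzero.

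\subsection*{The flow}
We work in the setting of \cite{neves}. Thus $(L_t)_{0\leq t<T}$, with $T<\infty$, is a smooth mean curvature flow of properly immersed Lagrangians without boundary, parametrized by maps $F_t$ with $\partial_tF_t=H$. The second fundamental form is bounded on compact time intervals, and
$$\Ha^n(L_0\cap B_R)\leq C_0R^n\qquad\text{for all large }R.$$
Throughout, $L_0$ is zero-Maslov class with $|\theta|\leq K$. The angle can be chosen so that $(\partial_t-\Delta)\theta=0$ \cite{smo}. By the maximum principle \cite{EH}, the bound $|\theta|\leq K$ persists, and hence so does the almost-calibrated condition.

A translation does not affect these hypotheses or the periods of $\lambda$, so we place the singular point at $(0,T)$. A \emph{sequence of rescaled flows} is
$$L^i_s=\sigma_iL_{T+s/\sigma_i^2},\qquad -\sigma_i^2T<s<0,\qquad\text{where }\sigma_i\to\infty .$$
The angle of $L^i_s$ is also denoted by $\theta$.

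\subsection*{The monotonicity formula}
For $a>0$ put $\Phi_a(x)=(4\pi a)^{-n/2}e^{-|x|^2/4a}$. Huisken's formula \cite{huisken,EH,ecker} says that, for $p\in\C^n$ and $r<\min\{t,T\}$,
\begin{multline}\label{mono}
\frac{d}{dr}\int_{L_r}f\,\Phi_{t-r}(x-p)\dH\\
=\int_{L_r}\Big((\partial_r-\Delta)f-\Big|H+\frac{(x-p)^\perp}{2(t-r)}\Big|^2f\Big)\Phi_{t-r}(x-p)\dH .
\end{multline}
It applies when $f$, $\nabla f$, and $(\partial_r-\Delta)f$ grow at most polynomially in $|x|$ on compact time intervals, as they do for every $f$ below. Suppose that $f\geq0$, $t_0<t<T$, and $p\in L_t$. Dropping the square and integrating over $t_0<r<t$ gives the \emph{mean value inequality}
\begin{multline}\label{mean}
f(p,t)\leq\int_{L_{t_0}}f\,\Phi_{t-t_0}(x-p)\dH\\
+\int_{t_0}^t\int_{L_r}|(\partial_r-\Delta)f|\,\Phi_{t-r}(x-p)\dH dr .
\end{multline}

We need two facts about Gaussians. By Lemma \ref{upper}, there is a constant $\Lambda$ with
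\begin{equation}\label{area}
\int_{L_t}\Big(1+\frac{|x-q|^2}{a}\Big)\Phi_a(x-q)\dH\leq\Lambda
\end{equation}
whenever $T/2\leq t<T$, $|q|\leq1$, and $a>0$. Also, completing the square,
\begin{equation}\label{product}
\Phi_a(x-p)\,\Phi_b(p)=\Phi_{a+b}(x)\,\Phi_{\frac{ab}{a+b}}\Big(p-\frac{b}{a+b}\,x\Big).
\end{equation}

From now on we write
$$\tau=T-t,\qquad d\gamma_t=\Phi_\tau\dH\ \text{ on }L_t,\qquad S=H+\frac{x^\perp}{2\tau}.$$
Apply \eqref{mono}, centered at $(0,T)$, to $f=1$ and to $f=\theta^2$. Since $(\partial_t-\Delta)\theta^2=-2|H|^2$, we get
\begin{equation}\label{energy}
D(t):=\int_t^T\int_{L_r}\big(|S|^2+|H|^2\big)\,d\gamma_r\,dr<\infty .
\end{equation}
In particular, $D(t)\to0$ as $t\to T$.

\section{Statement of results}\label{state}

The flow is as in Section \ref{prelim}. The first theorem describes its tangent flows at $(0,T)$.

\begin{thma}
There is a finite set $A=\{\bar\theta_1,\dots,\bar\theta_N\}$, depending only on the flow and the singular point, with the following property. Given a sequence of rescaled flows, there are nonzero integral Special Lagrangian cones $\Co_1,\dots,\Co_N$, with angles $\bar\theta_1,\dots,\bar\theta_N$, and a subsequence along which
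\begin{equation}\label{limitA}
\int_{L^i_s}f(\theta)\phi\dH\longrightarrow\sum_{j=1}^Nf(\bar\theta_j)\,\|\Co_j\|(\phi)
\end{equation}
for all $s<0$, $f\in C(\R)$, and $\phi\in C_c^\infty(\C^n)$.
\end{thma}

The second theorem says that a connected piece of the rescaled flow sees only one of these angles.

\begin{thmb}
Let $L_0$ be rational and almost-calibrated. Take any sequence of rescaled flows, any $R>0$, and any $s<0$. Let $\Sigma^i$ be connected components of $L^i_s\cap B_{4R}$ that meet $B_R$ and converge as Radon measures in $B_{2R}$. Then there is a nonzero integral Special Lagrangian cone $\Co$, with angle $\bar\theta\in A$, such that
\begin{equation}\label{limitB}
\int_{\Sigma^i}f(\theta)\phi\dH\longrightarrow f(\bar\theta)\,\|\Co\|(\phi)
\end{equation}
for all $f\in C(\R)$ and $\phi\in C_c^\infty(B_{2R})$.

Without the almost-calibrated hypothesis, the same holds along a subsequence, except that $\Co$ may be zero.
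\end{thmb}

\begin{rmk}\
\begin{itemize}
\item[1)] In \cite{neves} the mass measure of a cone is written $m\mu$, where $\mu$ is the area measure of the support and $m$ is the integer valued multiplicity.
\item[2)] Theorem B of \cite{neves} is the first assertion above, for a suitable subsequence of the rescalings and almost every $s$.
\end{itemize}
\end{rmk}

Here is the plan for Theorem B. Let $\beta$ be a circle valued primitive of $\lambda$. The function $w=\beta-2\tau\theta$ solves the heat equation, and its gradient has length $2\tau|S|$. Because of the factor $\tau$, Proposition \ref{atoms} puts $w$ within $o(\tau)$ of a fixed finite set $W$, outside a set of small measure. So at most points $\beta$ is within $o(\tau)$ of one of the values
$$c+2\tau\bar\theta_j,\qquad c\in W,\quad 1\leq j\leq N.$$
Unlike $\nabla\theta$, the gradient of $\beta$ is bounded pointwise, and so \eqref{mean} extends this to all points at distance $O(\sqrt\tau)$ from the origin. The values are separated by a fixed multiple of $\tau$. A connected component therefore selects one of them, and this determines its angle.

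\section{Proof of Compactness Theorem A}\label{secA}

The following proposition is the main step for both theorems. It makes no use of the Lagrangian condition.

\begin{prop}\label{atoms}
Let $Y$ be a compact interval or a circle. Let $u$ be a smooth $Y$-valued solution of $(\partial_t-\Delta)u=0$ along the flow, with $|\nabla u|$ of polynomial growth on compact time intervals, and suppose that
$$E(t):=\int_t^T\int_{L_r}|\nabla u|^2\,d\gamma_r\,dr<\infty .$$
Then there is a measure $\nu$ on $Y$, consisting of finitely many atoms of mass at least one, such that
\begin{equation}\label{rate}
\Big|\int_{L_t}g(u)\,d\gamma_t-\int_Yg\,d\nu\Big|\leq D(t)\sup|g|+E(t)\sup|g''|
\end{equation}
for all $g\in C^\infty(Y)$ and all $t<T$.
\end{prop}

\begin{proof}
Put $\nu_t(g)=\int_{L_t}g(u)\,d\gamma_t$. Since $(\partial_t-\Delta)g(u)=-g''(u)|\nabla u|^2$, formula \eqref{mono} reads
$$\frac{d}{dt}\nu_t(g)=-\int_{L_t}\big(g''(u)|\nabla u|^2+g(u)|S|^2\big)\,d\gamma_t .$$
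The right side is integrable up to time $T$. Hence $\nu(g)=\lim_{t\to T}\nu_t(g)$ exists and satisfies \eqref{rate}. Being a positive linear functional, $\nu$ is a finite measure. We claim that
\begin{equation}\label{reverse}
\nu(g^2)\leq\nu(g)^2\qquad\text{for every smooth }g:Y\to[0,1].
\end{equation}
Granting this, let $g$ increase to the characteristic function of an open set $U$. We get $\nu(U)\leq\nu(U)^2$, so $\nu(U)$ is either zero or at least one. Every point of the support of $\nu$ is then an atom of mass at least one, and the proposition follows.

To prove \eqref{reverse}, we first note that
\begin{equation}\label{semigroup}
\int_{L_t\cap B_1}\Phi_{t-r}(x-p)\,d\gamma_t(p)\leq\Lambda\,\Phi_{T-r}(x)
\end{equation}
for all $x\in\C^n$ and $T/2\leq r<t<T$. Indeed, by \eqref{product} the left side equals
$$\Phi_{T-r}(x)\int_{L_t\cap B_1}\Phi_a(p-q)\dH(p)$$
for some $a>0$ and $q\in\C^n$. Replacing $q$ by the nearest point of $\overline B_1$ does not increase $|p-q|$ for $p\in B_1$, and then \eqref{area} applies.

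Now fix $t_0\in[T/2,T)$ and set
$$I(p,t)=\int_{L_{t_0}}g(u)\,\Phi_{t-t_0}(x-p)\dH .$$
This function is continuous on $\C^n\times(t_0,\infty)$, and $I(0,T)=\nu_{t_0}(g)$. For $t_0<t<T$ and $p\in L_t$, inequality \eqref{mean} gives
$$g(u(p,t))\leq I(p,t)+\sup|g''|\int_{t_0}^t\int_{L_r}|\nabla u|^2\,\Phi_{t-r}(x-p)\dH dr .$$
Take $t$ so close to $T$ that $\rho=\tau^{1/4}\leq1$. Multiply by $g(u(p,t))\in[0,1]$ and integrate over $p\in L_t\cap B_\rho$ with respect to $\gamma_t$. By Fubini's theorem and \eqref{semigroup},
$$\int_{L_t\cap B_\rho}g(u)^2\,d\gamma_t\leq\nu_t(g)\sup_{|p|\leq\rho}I(p,t)+\Lambda E(t_0)\sup|g''| .$$
By \eqref{area}, $\gamma_t(L_t\setminus B_\rho)\leq\Lambda\tau/\rho^2=\Lambda\sqrt\tau$. Letting $t\to T$, we obtain
$$\nu(g^2)\leq\nu(g)\,\nu_{t_0}(g)+\Lambda E(t_0)\sup|g''| .$$
Letting $t_0\to T$ gives \eqref{reverse}.
\end{proof}

Once the angle is known to converge to a constant, the limit is identified by the usual calibration argument.

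\begin{lemm}\label{calibrated}
Let $B$ be $\C^n$ or a ball $B_R$. Let $M^i$ be oriented Lagrangians, possibly with boundary, which are properly immersed in $B$ and have $|\theta|\leq K$. Suppose that, for some $\bar\theta$ and every compact $Q\subset B$,
$$\sup_i\Ha^n(M^i\cap Q)<\infty,\qquad \Ha^{n-1}(\partial M^i\cap Q)+\int_{M^i\cap Q}|\theta-\bar\theta|\dH\to0 .$$
Then a subsequence converges, as currents, to an integral Special Lagrangian $\Co$ in $B$ with angle $\bar\theta$. Along this subsequence,
$$\int_{M^i}f(\theta)\phi\dH\to f(\bar\theta)\|\Co\|(\phi)\qquad\text{for all }f\in C(\R),\ \phi\in C_c^\infty(B).$$
\end{lemm}

\begin{proof}
The compactness theorem gives a limit $\Co$, and $\partial\Co=0$. The form $\alpha=\re(e^{-i\bar\theta}\Omega)$ restricts to $\cos(\theta-\bar\theta)\mathrm{vol}$ on $M^i$. For $\phi\geq0$, lower semicontinuity of mass therefore yields
$$\|\Co\|(\phi)\leq\lim_{i\to\infty}\int_{M^i}\phi\dH=\lim_{i\to\infty}\int_{M^i}\phi\,\alpha=\Co(\phi\,\alpha)\leq\|\Co\|(\phi).$$
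Thus $\alpha(\vec\Co)=1$ almost everywhere, and the area measures converge to $\|\Co\|$. Finally, $f(\theta)$ is bounded and tends to $f(\bar\theta)$ locally in measure.
\end{proof}

\begin{proof}[Proof of Theorem A]
Since $|\nabla\theta|=|H|$, the bound \eqref{energy} allows us to apply Proposition \ref{atoms} to $u=\theta$, with $Y=[-K,K]$. Let $A=\{\bar\theta_1,\dots,\bar\theta_N\}$ be the set of atoms of $\nu$. Its definition involves no rescalings. It is nonempty, because \eqref{mean} with $f=1$, at points of the flow tending to $(0,T)$, shows that each $\gamma_t$ has mass at least one. As $\nu_t\to\nu$ weakly,
\begin{equation}\label{angles}
\lim_{t\to T}\int_{L_t}\dist(\theta,A)\,d\gamma_t=0 .
\end{equation}

Consider a sequence of rescaled flows. Rescaling turns $\gamma_t$ into the measure $\Phi_{-s}\dH$ on $L^i_s$, and $\Phi_{-s}(x)$ has a positive lower bound on compact subsets of $\C^n\times(-\infty,0)$. So the areas of the $L^i_s$ are locally uniformly bounded, by \eqref{area}. The integral in \eqref{energy} is scale invariant, and therefore
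\begin{equation}\label{small}
\lim_{i\to\infty}\int_a^b\int_{L^i_s}\big(|H|^2+|x^\perp|^2\big)\Phi_{-s}\dH ds=0\qquad\text{for all }a<b<0 .
\end{equation}
Choose times $s_i\in[-2,-1]$ at which the inner integral tends to zero.

Fix $\eta>0$ such that distinct points of $A$ are more than $4\eta$ apart. For each $j$, the coarea formula on $L^i_{s_i}$ and the Cauchy--Schwarz inequality give
$$\int_\eta^{2\eta}\int_{\{|\theta-\bar\theta_j|=r\}}\Phi_{-s_i}\,d\Ha^{n-1}dr\leq\int_{L^i_{s_i}}|H|\,\Phi_{-s_i}\dH\longrightarrow0 .$$
By Sard's theorem we can choose regular values $r_{ij}\in(\eta,2\eta)$ so that the boundary measure of
$$M^i_j=L^i_{s_i}\cap\{|\theta-\bar\theta_j|\leq r_{ij}\}$$
tends to zero on compact sets. The sets $M^i_1,\dots,M^i_N$ are disjoint. We have $\dist(\theta,A)=|\theta-\bar\theta_j|$ on $M^i_j$, and $\dist(\theta,A)\geq\eta$ outside their union. By \eqref{angles}, Lemma \ref{calibrated} applies to each sequence $(M^i_j)_i$, and the area of the rest of $L^i_{s_i}$ tends to zero on compact sets. Passing to a subsequence, we obtain integral Special Lagrangians $\Co_j$ for which \eqref{limitA} holds with $s_i$ in place of $s$.

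For a compactly supported $(n+1)$-form $\psi$,
$$|\Co_j(x\lrcorner\psi)|\leq\limsup_{i\to\infty}\int_{M^i_j}|x^\perp||\psi|\dH=0 .$$
Hence $\Co_j$ satisfies \eqref{cone} and is a cone.

Next we change the time. For $f\in C^2(\R)$, an integration by parts gives
\begin{multline*}
\frac{d}{ds}\int_{L^i_s}f(\theta)\phi\dH\\
=\int_{L^i_s}\Big(\big\langle f(\theta)H-f'(\theta)\nabla\theta,D\phi\big\rangle-(f+f'')(\theta)|H|^2\phi\Big)\dH ,
\end{multline*}
where $D\phi$ is the Euclidean gradient. The integrand is at most $C(|H|+|H|^2)$ in absolute value and vanishes outside the support of $\phi$. By \eqref{small} and the area bounds, its integral between $s_i$ and any fixed $s<0$ tends to zero. This proves \eqref{limitA} for $f\in C^2(\R)$, and uniform approximation on $[-K,K]$ gives it for continuous $f$.

Finally, take $s=-1$. Since \eqref{area} controls the tails, we may put $\phi=\Phi_1$ in \eqref{limitA}. This gives $\|\Co_j\|(\Phi_1)=\nu(\{\bar\theta_j\})\geq1$, so $\Co_j\neq0$.
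\end{proof}

\section{Evolution Equations}\label{evolution}

Assume that $L_0$ is rational, with periods in $\ell\Z$. We derive the equations of \cite[Section 6]{neves} in the form we need.

\begin{prop}\label{beta}
There is a smooth family of functions $\beta:L_t\to\R/\ell\Z$ with
$$\nabla\beta=Jx^\perp,\qquad(\partial_t-\Delta)\beta=-2\theta .$$
\end{prop}

\begin{proof}
At $t=0$, let $\beta$ be an $\R/\ell\Z$-valued primitive of $F_0^*\lambda$. Extend it in time by $\partial_t\beta=\lambda(H)-2\theta$. By Cartan's formula and $H=J\nabla\theta$,
$$\partial_tF_t^*\lambda=d(\lambda(H))+2F_t^*(H\lrcorner\omega)=d(\lambda(H)-2\theta).$$
So $d\beta=F_t^*\lambda$ at all times, that is, $\nabla\beta=(Jx)^\top=Jx^\perp$. The field $Jx$ has zero tangential divergence because $J$ is skew. Hence $\Delta\beta=\langle Jx,H\rangle=\lambda(H)$.
\end{proof}

Since $\nabla\theta=-JH$ and $\partial_t\tau=-1$, we deduce the following.

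\begin{cor}\label{w}
The $\R/\ell\Z$-valued function $w=\beta-2\tau\theta$ satisfies
$$(\partial_t-\Delta)w=0,\qquad\nabla w=2\tau JS .$$
\end{cor}

\section{Proof of Compactness Theorem B}\label{secB}

In this section $L_0$ is rational. The almost-calibrated condition enters only in the last paragraph. We write $|y-y'|$ also for the distance in $\R/\ell\Z$.

By Corollary \ref{w}, Proposition \ref{atoms} applies to $u=w$, with
\begin{equation}\label{gain}
E(t)\leq4\tau^2D(t).
\end{equation}
Let $W\subset\R/\ell\Z$ be the resulting finite set of atoms, and put
$$Z_t=\{c+2\tau\bar\theta\ :\ (c,\bar\theta)\in W\times A\}.$$
For $\eta>0$, let $X_t(\eta)$ be the set of points of $L_t$ at which \emph{no} pair $(c,\bar\theta)\in W\times A$ satisfies
\begin{equation}\label{good}
|\theta-\bar\theta|<\eta\qquad\text{and}\qquad|\beta-(c+2\tau\bar\theta)|<\eta\tau .
\end{equation}

\begin{lemm}\label{measure}
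For every $\eta>0$, we have $\gamma_t(X_t(\eta))\to0$ as $t\to T$.
\end{lemm}

\begin{proof}
Since $\beta=w+2\tau\theta$,
$$X_t(\eta)\subset\{\dist(\theta,A)\geq\eta/3\}\cup\{\dist(w,W)\geq\eta\tau/3\}.$$
The measure of the first set tends to zero by \eqref{angles}. For the second, fix $t$ close to $T$. Choose a smooth $g:\R/\ell\Z\to[0,1]$ that vanishes on $W$, equals $1$ where $\dist(\cdot,W)\geq\eta\tau/3$, and has $|g''|\leq C(\eta\tau)^{-2}$, with $C$ an absolute constant. By \eqref{rate} and \eqref{gain}, the measure of the second set is at most $(1+4C\eta^{-2})D(t)$, which tends to zero.
\end{proof}

\begin{lemm}\label{pointwise}
Let $\rho,\eta>0$. For all $t$ sufficiently close to $T$,
$$\dist(\beta,Z_t)<4\eta\tau\qquad\text{everywhere on }L_t\cap B_{\rho\sqrt\tau}.$$
\end{lemm}

\begin{proof}
Here $C$ denotes constants depending only on $\rho$, $\eta$, $K$, and $\Lambda$. Take $t$ so close to $T$ that $\tau\leq T/4$, $\rho\sqrt\tau\leq1$, and $\eta\tau<\ell/2$. Suppose that the inequality fails at $p\in L_t\cap B_{\rho\sqrt\tau}$.

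Choose a smooth $g:\R/\ell\Z\to[0,1]$ that equals $1$ at $\beta(p,t)$, is supported within distance $\eta\tau$ of that value, and satisfies $|g'|\leq C/\tau$ and $|g''|\leq C/\tau^2$. We have $|x|^2\leq2\rho^2\tau+2|x-p|^2$. So for $t-\tau\leq r<t$, Proposition \ref{beta} gives
$$|(\partial_r-\Delta)g(\beta)|=\big|2\theta g'(\beta)+g''(\beta)|x^\perp|^2\big|\leq\frac C\tau\Big(1+\frac{|x-p|^2}{t-r}\Big)$$
on $L_r$. Let $0<\delta\leq1$ and $t_0=t-\delta\tau$. From \eqref{mean} and \eqref{area},
$$1\leq\int_{L_{t_0}}g(\beta)\,\Phi_{\delta\tau}(x-p)\dH+C\delta .$$
Fix $\delta$, independently of $t$ and $p$, so that $C\delta\leq1/2$ and $2K\delta\leq\eta$.

Every point of $Z_{t_0}$ is within $2K\delta\tau\leq\eta\tau$ of $Z_t$. Hence the distance from the support of $g$ to $Z_{t_0}$ is at least $2\eta\tau\geq\eta(T-t_0)$. It follows that $g(\beta)$ vanishes on $L_{t_0}\setminus X_{t_0}(\eta)$. Moreover, \eqref{product} with $a=\delta\tau$ and $b=\tau$ shows that
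$$\Phi_{\delta\tau}(x-p)\leq(1+\delta^{-1})^{n/2}e^{\rho^2/4}\,\Phi_{T-t_0}(x).$$
Therefore
$$\frac12\leq(1+\delta^{-1})^{n/2}e^{\rho^2/4}\,\gamma_{t_0}(X_{t_0}(\eta)).$$
By Lemma \ref{measure}, this is false when $t$ is sufficiently close to $T$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $\rho=4R/\sqrt{-s}$. The components of $L^i_s\cap B_{4R}$ are the rescalings of the components of $L_t\cap B_{\rho\sqrt\tau}$ at time $t=T+s/\sigma_i^2$.

Choose $\kappa>0$ such that distinct points of $A$ are at least $\kappa$ apart. For $t$ close to $T$, the open arcs of radius $\kappa\tau$ about the points $c+2\tau\bar\theta$, indexed by $(c,\bar\theta)\in W\times A$, are pairwise disjoint. By Lemma \ref{pointwise}, $\beta$ maps $L_t\cap B_{\rho\sqrt\tau}$ into their union. It therefore maps each connected component $\Sigma$ into a single arc, say the one indexed by $(c,\bar\theta)$. If $\eta\leq\kappa$, no other pair can satisfy \eqref{good} at a point of $\Sigma$. So $|\theta-\bar\theta|<\eta$ on $\Sigma\setminus X_t(\eta)$, and
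$$\int_\Sigma|\theta-\bar\theta|\,d\gamma_t\leq\Lambda\eta+2K\gamma_t(X_t(\eta)).$$
Now rescale, use Lemma \ref{measure}, and let $\eta\to0$. We obtain angles $\bar\theta^{\,i}\in A$ with
\begin{equation}\label{single}
\lim_{i\to\infty}\int_{\Sigma^i}|\theta-\bar\theta^{\,i}|\dH=0 .
\end{equation}

Let $\bar\theta$ be any value taken by infinitely many $\bar\theta^{\,i}$. Pass to a subsequence along which $\bar\theta^{\,i}=\bar\theta$ and \eqref{limitA} holds. The $\Sigma^i$ have no boundary in $B_{4R}$. So Lemma \ref{calibrated} gives an integral Special Lagrangian $\Co$ in $B_{4R}$, with angle $\bar\theta$, for which \eqref{limitB} holds along a further subsequence. Since $\Sigma^i\subset L^i_s$, we have $\|\Co\|\leq\sum_j\|\Co_j\|$. Two rectifiable sets have the same tangent planes almost everywhere on their intersection, so $\Co$ inherits \eqref{cone} from the $\Co_j$ and is a cone. This proves the last assertion of the theorem.

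Suppose finally that $L_0$ is almost-calibrated, so that $A\subset(-\pi/2,\pi/2)$. Let $\mu$ be the limit in $B_{2R}$ of the area measures of the full sequence $\Sigma^i$. Lemma \ref{lower}, applied in a ball of radius $R/2$ about a point of $\Sigma^i\cap B_R$, shows that $\mu\neq0$. For each choice of $\bar\theta$ in the previous paragraph we have $\|\Co\|=\mu$ in $B_{2R}$, and so $\Omega$ takes the values $\pm e^{i\bar\theta}$ on almost every tangent plane of $\mu$. Thus $\mu$ determines $\bar\theta$ modulo $\pi$, and hence determines $\bar\theta$. Consequently $\bar\theta^{\,i}=\bar\theta$ for all large $i$, and \eqref{single} gives \eqref{limitB} for the full sequence.
\end{proof}

\appendix

\section{Area bounds}

Both estimates are standard; compare \cite[Lemmas B.1 and 7.1]{neves}.

\begin{lemm}\label{upper}
There is a constant $\Lambda$ for which \eqref{area} holds.
\end{lemm}

\begin{proof}
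Since $(1+|x|^2/a)\Phi_a(x)\leq2^{3+n/2}\Phi_{2a}(x)$, it is enough to bound the integral of $\Phi_a(x-q)$ for all $a>0$. Put $r=\sqrt{a+t}\geq\sqrt{T/2}$. The area growth of $L_0$ gives $\Ha^n(L_0\cap B_{kr}(q))\leq C(kr)^n$ for all $k\geq1$ and $|q|\leq1$. By \eqref{mono},
\[
\int_{L_t}\Phi_a(x-q)\dH\leq\int_{L_0}\Phi_{r^2}(x-q)\dH\leq C\sum_{k\geq1}k^ne^{-(k-1)^2/4}.\qedhere
\]
\end{proof}

\begin{lemm}\label{lower}
Let $\Sigma$ be a Lagrangian without boundary, properly immersed in an open set $U\subset\C^n$, with $\cos\theta\geq\varepsilon>0$. If $p\in\Sigma$ and $B_\rho(p)\subset U$, then
$$\Ha^n(\Sigma\cap B_\rho(p))\geq c\rho^n,\qquad c=c(n,\varepsilon)>0 .$$
\end{lemm}

\begin{proof}
The form $\re\Omega$ is exact and is positive on $\Sigma$, so $\Sigma$ has no compact component. If $n=1$, the curve through $p$ therefore leaves every ball $B_r(p)$ with $r<\rho$, and the claim follows.

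Let $n\geq2$ and $v(r)=\Ha^n(\Sigma\cap B_r(p))$. For almost every $r<\rho$, the boundary of $\Sigma\cap B_r(p)$ is a smooth cycle of mass at most $v'(r)$, by the coarea formula. Let $P$ be the filling of this cycle given by the isoperimetric theorem. Since $\re\Omega$ is exact and has comass one,
$$\varepsilon v(r)\leq\int_{\Sigma\cap B_r(p)}\re\Omega=P(\re\Omega)\leq C(n)\,v'(r)^{n/(n-1)} .$$
As $v$ is positive, $(v^{1/n})'$ is bounded below almost everywhere by a positive constant depending only on $n$ and $\varepsilon$. As $v$ is nondecreasing, integration gives the result.
\end{proof}

\end{document}
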